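\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathbf e}
\newcommand{\BVd}{\dot{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\supp}{supp}

\title[Derivative of the inverse: a short proof]
{A short proof of the formula for the derivative of the inverse
of a bi-$BV$ homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a sense-preserving homeomorphism between domains in $\R^3$
such that $f$ and $f^{-1}$ have bounded variation. Hencl, Kauranen and
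Mal\'y proved that $f$ carries the distributional adjugate $\Adj Df$ to
the measure $Df^{-1}$. We give a short proof of their theorem. When
applied to a test function, both sides express the signed volume
enclosed by the same hypersurface in $\R^4$. The argument also applies
to $W^{1,n-2}$ homeomorphisms with $BV$ inverse in $\R^n$, $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of a domain $\Omega\subset\R^n$ onto
$f(\Omega)\subset\R^n$. We set $\sigma_f=1$ if $f$ is sense-preserving
and $\sigma_f=-1$ if it is sense-reversing. This note concerns the
problem of expressing the derivative of $f^{-1}$ through that of $f$.
For a diffeomorphism we have
$$
\adj\nabla f=J_f\;(\nabla f^{-1})\circ f,
$$
where $\adj A$ is the transpose of the cofactor matrix of $A$. A change
of variables turns this into
\begin{equation}\label{classical}
\int_E\adj\nabla f\,dx=\sigma_f\,Df^{-1}(f(E)),
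\qquad E\subset\subset\Omega\text{ Borel}.
\end{equation}

The right hand side of \eqref{classical} is meaningful whenever
$f^{-1}\in BV_{\loc}$. This regularity holds for planar $BV$
homeomorphisms by \cite{HKO} and for $W^{1,n-1}$ homeomorphisms by
\cite{CHM}. In both cases the formula was obtained in the unpublished
thesis of Quittnerov\'a \cite{Q}; see the account in \cite{DMSS}, where
D'Onofrio, Mal\'y, Sbordone and Schiattarella give a shorter proof in
the plane.

For $BV$ mappings in $\R^3$ the pointwise adjugate has to be replaced by
the \emph{distributional adjugate}
\begin{equation}\label{Adj}
\langle\Adj Df,\varphi\rangle
=\lim_{k\to\infty}\int_\Omega\varphi\,\adj\nabla f^k\,dx,
\qquad\varphi\in\D(\Omega),
\end{equation}
where $f^k$ are standard mollifications of $f$. Hencl, Kauranen and
Luisto \cite{HKL} introduced this object, in an equivalent form, and
showed that it is a measure if $f$ and $f^{-1}$ are both $BV$. Hencl,
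Kauranen and Mal\'y \cite[Theorem 1.2]{HKM} then identified the measure.
Our aim is a simple proof of their result. As in \cite{HKM}, we write
$\BVd$ for the $BV_{\loc}$ mappings whose derivative is a finite
measure.

\begin{thm}\label{t:main}
Suppose that $f\in BV_{\loc}(\Omega,\R^3)$ is a homeomorphism of a
domain $\Omega\subset\R^3$ and that $f^{-1}\in\BVd(f(\Omega),\R^3)$.
Then $\Adj Df$ is a finite Radon measure and
\begin{equation}\label{main}
\Adj Df(E)=\sigma_f\,Df^{-1}(f(E))
\quad\text{for every Borel set }E\subset\Omega.
\end{equation}
\end{thm}

In \cite{HKM} the degree of $f$ is taken to be $1$, so $\sigma_f$ does
not appear there. A reflection shows that the sign is needed in general.
The existence of the limit \eqref{Adj} and the fact that it is a measure
will both come out of our proof. Changing one exponent gives a version
in higher dimensions.

\begin{thm}\label{t:higher}
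Let $n\ge4$. Suppose that $f\in W^{1,n-2}_{\loc}(\Omega,\R^n)$ is a
homeomorphism of a domain $\Omega\subset\R^n$ and that
$f^{-1}\in\BVd(f(\Omega),\R^n)$. Then the limit \eqref{Adj} exists and
defines a finite Radon measure which satisfies \eqref{main}.
\end{thm}

Let us compare the two methods on the entry $(3,3)$, writing $g=f^{-1}$.
We take from \cite{HKM} the idea that the mappings $(f_1,f_2,x_3)$ and
$(y_1,y_2,g_3)$ differ by a homeomorphic change of variables, which
preserves the degree up to sign. In \cite{HKM} the degree is integrated
on carefully selected cubes. To recognize the result as
$\Adj_{33}Df$, the authors prove a degree formula for planar $BV$
mappings by means of logarithmic potentials, and they disintegrate the
adjugate into Jacobians of slices. They also rely on the results of
\cite{HKL} that the adjugate is a measure and that the images of planes
have integrable Hausdorff area.

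We need none of these steps. Instead of localizing to cubes, we append
the test function as a fourth coordinate. Then
$$
x\mapsto\bigl(f_1(x),f_2(x),x_3,\varphi(x)\bigr)
\quad\text{and}\quad
y\mapsto\bigl(y_1,y_2,g_3(y),\varphi(g(y))\bigr)
$$
parametrize the same hypersurface in $\R^4$, and the situation becomes
symmetric: each parametrization has two smooth coordinates and two $BV$
coordinates. For such a mapping, a pointwise estimate of a determinant
shows that the enclosed signed volume can be computed by mollification.
The two parametrizations give the two sides of \eqref{main}.

The tools are classical. Lemma \ref{l:swept} is an elementary case of
the homotopy formula for currents \cite[4.1.9]{Fe}, and estimates like
\eqref{det} are familiar from the theory of distributional Jacobians,
see e.g.\ \cite{BN}. For H\"older mappings, integrability and strong
convergence of the degree are studied in \cite{O} and \cite{DI}. Our
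fourth coordinate is related to the integration over level sets of a
test function, used in \cite[Section 4]{DMSS} for the planar Jacobian.

Section \ref{s:pre} lists the textbook facts that we use. The enclosed
volume is treated in Section \ref{s:wind}, and both theorems are proved
in Section \ref{s:proof}.

\section{Preliminaries}\label{s:pre}

We write $\D(V)=C_c^\infty(V)$, $J_h=\det\nabla h$, and $|E|$ for the
Lebesgue measure of $E$. A mapping is called smooth on a compact set if
it is smooth on a neighborhood of that set.

\subsection{Continuous $BV$ mappings}\label{ss:BV}
Let $h\in BV_{\loc}(\Omega,\R^n)$ be continuous and let
$V\subset\subset\Omega$ be open. We always discard finitely many $k$ if
necessary. The mollifications $h^k=\rho_k*h$ are smooth on $\overline V$
and converge to $h$ uniformly there. Since $\nabla h^k=\rho_k*Dh$, we
have
\begin{equation}\label{moll}
\sup_k\int_V|\nabla h^k|\,dx<\infty,\qquad
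\int_V\psi\,\nabla h^k\,dx\to\langle Dh,\psi\rangle
\quad\text{for }\psi\in C_c(V).
\end{equation}
Further, $h$ has locally bounded variation on $\ell\cap\Omega$ for
almost every line $\ell$ parallel to a given coordinate axis
\cite[Theorem 3.103 and Remark 3.104]{AFP}. For such $\ell$, the set
$h(\ell\cap\Omega)$ is a countable union of rectifiable curves.

\subsection{Topological degree}\label{ss:deg}
Let $W\subset\R^d$ be a bounded domain. The Brouwer degree $\deg(h,W,z)$
is defined for $h\in C(\overline W,\R^d)$ and $z\notin h(\partial W)$.
We use three of its standard properties, see \cite{FG} and \cite{OR}.

\smallskip
(D1) \emph{Stability.} If continuous mappings $h^k$ converge to $h$
uniformly on $\overline W$ and $z\notin h(\partial W)$, then
$\deg(h^k,W,z)=\deg(h,W,z)$ for all large $k$.

\smallskip
(D2) \emph{Degree formula.} If $h$ is smooth on $\overline W$ and
$|h(\partial W)|=0$, then $\deg(h,W,\cdot)\in L^1(\R^d)$ and, for every
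bounded continuous $\eta$,
$$
\int_{\R^d}\eta(z)\deg(h,W,z)\,dz=\int_W(\eta\circ h)\,J_h\,dx.
$$

(D3) \emph{Composition.} If $F$ is a homeomorphism of a domain
containing $\overline W$ into $\R^d$ and
$h\in C(F(\overline W),\R^d)$, then
$$
\deg(h\circ F,W,z)=\sigma_F\deg(h,F(W),z),
\qquad z\notin h(F(\partial W)).
$$

Here the sign $\sigma_F\in\{1,-1\}$ is the value of $\deg(F,W,\cdot)$ on
$F(W)$, which does not depend on $W$. The homeomorphism
$(x,t)\mapsto(F(x),t)$ has the same sign as $F$. Indeed, appending an
identical coordinate does not change the degree of a smooth mapping at a
regular value, and the general case follows by approximation.

\section{From Jacobian to winding number}\label{s:wind}

In this section $V\subset\R^3$ is a bounded domain, with no regularity
of the boundary assumed. We set $W=V\times(0,1)$ and
$P=\{z\in\R^4\colon z_4=0\}$. For $z\in\R^4$ we write
$\tilde z=(z_1,z_2,z_3)$, and similarly for mappings into $\R^4$.

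\begin{definition}
A continuous mapping $u\colon\overline V\to\R^4$ is \emph{admissible} if
$u_4\in C_c(V)$. Its \emph{winding number} is
$$
w_u(z)=\deg(\hat u,W,z),\qquad\text{where}\quad
\hat u(x,t)=\bigl(\tilde u(x),\,t\,u_4(x)\bigr).
$$
Since $\hat u(\partial W)\subset u(\overline V)\cup P$, it is defined
for all $z\notin u(\overline V)\cup P$.
\end{definition}

One may think of $\int w_u$ as the signed volume between the
hypersurface $u$ and the hyperplane $P$. If $u$ is smooth and
admissible, then $|u(\overline V)|=0$ and
$J_{\hat u}(x,t)=u_4(x)J_{\tilde u}(x)$. Hence (D2) gives
$w_u\in L^1(\R^4)$ and, for bounded continuous $\eta$,
\begin{equation}\label{smooth}
\int_{\R^4}\eta\,w_u\,dz
=\int_V\Bigl(\int_0^{u_4(x)}\eta(\tilde u(x),s)\,ds\Bigr)
J_{\tilde u}(x)\,dx.
\end{equation}

We first bound the change of the winding number by the volume swept out
by a homotopy.

\begin{lemma}\label{l:swept}
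Let $a,b\colon\overline V\to\R^4$ be smooth and admissible, and let
$H(x,t)=(1-t)a(x)+t\,b(x)$. Then
$$
\|w_b-w_a\|_{L^1(\R^4)}\le\int_W|J_H|\,dx\,dt.
$$
\end{lemma}

\begin{proof}
Let $\eta\in\D(\R^4)$ with $|\eta|\le1$. The smooth form
$$
\omega=\Bigl(\int_0^{z_4}\eta(\tilde z,s)\,ds\Bigr)\,
dz_1\wedge dz_2\wedge dz_3
$$
vanishes at the points of $P$, and
$d\omega=-\eta\,dz_1\wedge\dots\wedge dz_4$. As $a_4,b_4\in C_c(V)$, the
form $H^*\omega$ vanishes for $x$ outside a compact subset of $V$. We
extend it by zero to $\R^3\times[0,1]$. By \eqref{smooth} and the Stokes
theorem on this slab,
$$
\Bigl|\int_{\R^4}\eta\,(w_b-w_a)\,dz\Bigr|
=\Bigl|\int_Vb^*\omega-\int_Va^*\omega\Bigr|
=\Bigl|\int_WH^*d\omega\Bigr|
\le\int_W|J_H|\,dx\,dt.
$$
Now take the supremum over $\eta$.
\end{proof}

\begin{prop}\label{p:volume}
Let $u$ be admissible with $|u(\overline V)|=0$, and let $u^k$ be smooth
admissible mappings converging to $u$ uniformly on $\overline V$.
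Suppose that $\sup_k\int_V|\nabla u^k|\,dx<\infty$ and that two of the
four coordinates of $u^k$ do not depend on $k$. Then $w_u\in L^1(\R^4)$
and
$$
\int_{\R^4}w_u\,dz=\lim_{k\to\infty}\int_Vu^k_4\,J_{\tilde u^k}\,dx.
$$
\end{prop}

\begin{proof}
Let $H=(1-t)u^k+t\,u^m$. The two fixed coordinates give two rows of
$\nabla H$ which are bounded independently of $k,m$ and have zero in the
last column $\partial_tH=u^m-u^k$. Expand the determinant along this
column. Each $3\times3$ minor that contributes consists of the two
bounded rows and only one further row. Therefore
\begin{equation}\label{det}
|J_H|\le C\,|u^m-u^k|\,\bigl(|\nabla u^k|+|\nabla u^m|\bigr),
\end{equation}
and so $\int_W|J_H|\to0$ as $k,m\to\infty$. By Lemma \ref{l:swept},
$(w_{u^k})_k$ is a Cauchy sequence in $L^1(\R^4)$. By (D1), it converges
to $w_u$ at each point outside the null set $u(\overline V)\cup P$. Thus
$w_{u^k}\to w_u$ in $L^1(\R^4)$, and it remains to use \eqref{smooth}
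for $u^k$ with $\eta=1$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

\subsection{Formula \eqref{main} in dimension three}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $g=f^{-1}$, and let $f^k$ and $g^k$ be the mollifications of $f$
and $g$. Fix $i,j\in\{1,2,3\}$. We will show that
\begin{equation}\label{goal}
\lim_{k\to\infty}\int_\Omega\varphi\,\adj_{ij}\nabla f^k\,dx
=\sigma_f\,\langle D_jg_i,\;\varphi\circ g\rangle,
\qquad\varphi\in\D(\Omega).
\end{equation}
This proves the theorem, since the right hand side is the integral of
$\varphi$ with respect to the finite Radon measure
$E\mapsto\sigma_f\,D_jg_i(f(E))$. By a partition of unity we may assume
that $\varphi\in\D(B)$ for a ball $B\subset\subset\Omega$. We set
$G=f(B)$, so that $G\subset\subset f(\Omega)$ is a domain and
$\partial G=f(\partial B)$.

Define $\Psi\colon\R^3\times\R^3\to\R^4$ by
$$
\Psi(x,y)=\bigl(y+(x_i-y_j)\e_j,\;\varphi(x)\bigr).
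$$
That is, we replace the $j$-th coordinate of $y$ by $x_i$ and append
$\varphi(x)$. For $x\in\overline B$ and $y\in\overline G$ put
$$
\begin{aligned}
u(x)&=\Psi(x,f(x)),&\qquad v(y)&=\Psi(g(y),y),\\
u^k(x)&=\Psi(x,f^k(x)),&\qquad v^k(y)&=\Psi(g^k(y),y).
\end{aligned}
$$
Then $u=v\circ f$.

\smallskip
{\sc Step 1:} \emph{The compact set
$\Sigma=u(\overline B)=v(\overline G)$ is null in $\R^4$.}
Fixing the two coordinates $z_l$, $l\in\{1,2,3\}\setminus\{j\}$, of the
point $z=v(y)$ confines $y$ to a line $\ell$ parallel to $\e_j$. The
corresponding planar section of $\Sigma$ is the image of
$g(\ell\cap\overline G)$ under the Lipschitz mapping
$x\mapsto(x_i,\varphi(x))$. By Subsection \ref{ss:BV}, almost every such
section is covered by countably many rectifiable curves and thus has
zero area. The Fubini theorem gives $|\Sigma|=0$.

\smallskip
{\sc Step 2:} \emph{We compute the volume in both parametrizations.}
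The mappings $u$, $u^k$ and $v$ are admissible. So is $v^k$ for large
$k$, because $g(\partial G)=\partial B$ has positive distance from
$\supp\varphi$ and $g^k\to g$ uniformly on $\overline G$. Since $\Psi$
is Lipschitz, we have $u^k\to u$ and $v^k\to v$ uniformly, and the
gradients are bounded in $L^1$ by \eqref{moll}. The coordinates $x_i$
and $\varphi$ of $u^k$ do not depend on $k$, and neither do the two
coordinates $y_l$, $l\ne j$, of $v^k$. Hence Proposition \ref{p:volume}
applies to both sequences.

The matrix $\nabla\tilde u^k$ is $\nabla f^k$ with the $j$-th row
replaced by $\e_i$, so its determinant is $\adj_{ij}\nabla f^k$. Thus
\begin{equation}\label{source}
\int_{\R^4}w_u\,dz
=\lim_{k\to\infty}\int_B\varphi\,\adj_{ij}\nabla f^k\,dx.
\end{equation}
The matrix $\nabla\tilde v^k$ is the identity with the $j$-th row
replaced by $\nabla g_i^k$, so its determinant is $D_jg^k_i$. Thus
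\begin{equation}\label{target}
\int_{\R^4}w_v\,dz
=\lim_{k\to\infty}\int_G(\varphi\circ g^k)\,D_jg_i^k\,dy
=\langle D_jg_i,\;\varphi\circ g\rangle.
\end{equation}
The last equality follows from \eqref{moll}, as $\varphi\circ g^k$
converges uniformly to $\varphi\circ g\in C_c(G)$.

\smallskip
{\sc Step 3:} \emph{We compare the results.}
Since $\hat u(x,t)=\hat v(f(x),t)$, property (D3) gives
$w_u=\sigma_f\,w_v$ outside the null set $\Sigma\cup P$. Now
\eqref{goal} follows from \eqref{source} and \eqref{target}.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem \ref{t:higher}]
We repeat the argument with $\R^n$ and $\R^{n+1}$ in place of $\R^3$ and
$\R^4$. The definition of $w_u$, formula \eqref{smooth} and Lemma
\ref{l:swept} carry over, the sign of $d\omega$ being irrelevant. Steps
1 and 3 carry over as well; in Step 1 we fix $n-1$ coordinates, and the
sections are again planar.

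The dimension matters only in \eqref{det}, which served to show that
$\int_W|J_H|\to0$. We check this for the two sequences of Step 2. The
mappings $v^k$ have $n-1$ fixed coordinates. Each contributing
$n\times n$ minor again contains only one further row, so \eqref{det}
holds for $v^k$ as it stands. The mappings $u^k$ have two fixed
coordinates. Each contributing minor now contains $n-2$ further rows, so
$$
|J_H|\le C\,|u^m-u^k|\,\bigl(|\nabla u^k|+|\nabla u^m|\bigr)^{n-2}.
$$
As $f\in W^{1,n-2}_{\loc}$, the gradients $\nabla u^k$ are bounded in
$L^{n-2}(B)$, and $\int_W|J_H|\to0$ in this case too. The conclusion of
Proposition \ref{p:volume} therefore holds for both sequences, and we
obtain \eqref{source}, \eqref{target} and \eqref{goal} as before.
\end{proof}

\end{document}
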